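\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}

\title{Singular sets of holonomy maps via first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calsamiglia, Deroin, Frankel and Guillot proved that a generic holomorphic foliation of $\PP^2$ has a holonomy germ, from a line to an algebraic curve, whose analytic continuation has a Cantor set of singularities. We give a short self-contained proof. Instead of extending the holonomy, we continue its inverse, a first integral, along two loops, and we push these loops into an algebraic curve by rational approximation. The same argument produces open sets of singularities.
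\end{abstract}

\section{Introduction}

Consider a singular holomorphic foliation $\F$ of the complex projective plane, and two algebraic curves that it does not leave invariant. Sliding along the leaves produces germs of holomorphic maps from one curve to the other, the \emph{holonomy germs}. Since the curves are global objects, one may ask how far these germs can be continued analytically. The question has its roots in the work of Painlev\'e. Loray conjectured that the continuation can be obstructed only at countably many points~\cite{Loray}, and related problems were posed by Ilyashenko~\cite{Il}.

Calsamiglia, Deroin, Frankel and Guillot~\cite{CDFG} showed that the conjecture fails for certain Riccati foliations and, as their main result, for generic foliations of the plane: contracting holonomy gives rise to Cantor sets, and sometimes to open sets, of singularities. The Riccati case was later studied with Brownian motion by Hussenot~\cite{H}, and with the foliated geodesic flow by Alvarez and Hussenot~\cite{AH}. These methods depend on a transverse projective structure. For generic foliations we know of no proof other than the original one.

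That proof starts from two contractions of a transverse disc, each carried by a continuous family of leafwise paths, a \emph{holonomy tube}. It builds an equivariant infinite tree in the disc, a bouquet of two circles in the plane and, by induction on the edges of the tree, a homotopy along the leaves from the first to the second. The pieces of this homotopy are matched by means of leafwise geodesics, using Lins Neto's theorem on the continuity of the Poincar\'e metric of the leaves~\cite{Lins}. Finally the bouquet is approximated by one lying in an algebraic curve, and the homotopy is adjusted accordingly.

Our purpose is to show that the tubes, the tree, the homotopy and the Poincar\'e metric can all be dispensed with. The inverse of a holonomy germ is the restriction of a local first integral $u$. This is a function of two variables, so it may be continued along paths that lie neither in a leaf nor in a given curve. A contraction $h$ of the holonomy provides a loop along which \emph{$u$ comes back as $h\circ u$}. This property survives small perturbations, so the loop can be pushed into an algebraic curve. It is also compatible with concatenation: along an infinite product of such loops the values of $u$ converge, while the path itself does not. The limit is a singularity.

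We keep from~\cite{CDFG} the plan of finding two contractions in a minimal set, approximating a bouquet of loops by an algebraic curve, and detecting singularities as asymptotic values. The function $u$ plays the role that the developing map has in their treatment of Riccati equations. What we add is that this point of view needs no transverse structure.

\subsection{Statement of results}

We follow the terminology of~\cite{CDFG}. An \emph{admissible germ} is the holonomy germ $\varphi:(C_0,p_0)\to(C_1,p_1)$ of a leafwise path from $p_0$ to $p_1$, where $C_i$ is an algebraic curve, transverse to $\F$ at the regular point $p_i$. A point $w\in C_0$ is a \emph{singularity} of $\varphi$ if there is a path $\tau:[0,1]\to C_0$ from $p_0$ to $w$ such that $\varphi$ can be continued analytically along $\tau|_{[0,1)}$, but not along $\tau$. A singular point of $\F$ is \emph{hyperbolic} if its eigenvalues are nonzero and their ratio is not real.

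The main result is the following; it contains Theorem~1.4 of~\cite{CDFG}.

\begin{theorem}\label{thm:cantor}
Suppose that all the singular points of $\F$ are hyperbolic and that no algebraic curve is invariant. Then some admissible germ from a line to an algebraic curve has, among its singularities, a Cantor set of positive Hausdorff dimension. The curve can be taken rational or, alternatively, smooth.
\end{theorem}

That the curve can be taken rational was announced in~\cite{CDFG} without proof. We will use only classical results: Poincar\'e's linearization theorem, the theorems of Remmert--Stein and Chow, and the Hartogs--Rosenthal approximation theorem. The original proof also quotes a theorem of Bonatti, Langevin and Moussu~\cite{BLM}, of which we include a short proof.

For $d\geq2$, let $\mathcal U_d$ be the nonempty open set of degree $d$ foliations constructed by Loray and Rebelo~\cite{LR}, as described in \cite[\S4.2]{CDFG}. The same method gives Theorem~1.5 of~\cite{CDFG}:

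\begin{theorem}\label{thm:open}
Every foliation in $\mathcal U_d$ has an admissible germ from a line to an algebraic curve whose set of singularities has nonempty interior.
\end{theorem}

Open sets of foliations with this property can also be obtained without~\cite{LR}, starting from a linear differential equation.

\begin{theorem}\label{thm:linear}
Let $d\geq2$ and $\beta=\frac14+i$. The foliation
\begin{equation}\label{eq:linear}
(1-x^d)\,dy=\big(1+d(\beta+1)x^{d-1}y\big)\,dx
\end{equation}
has degree $d$, and has an admissible germ between lines for which every point is a singularity. All nearby foliations of degree $d$ satisfy the conclusion of Theorem~\ref{thm:open}.
\end{theorem}

Germs between lines for which every point is a singularity were obtained in \cite[Theorem~1.2]{CDFG} for degrees at least~$3$. We do not revisit the results of that paper on natural boundaries or on closed $1$-forms.

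\subsection{Organization of the paper}

Section~\ref{sec:loops} contains the new argument, which turns any finite family of holonomy contractions into singularities. In Section~\ref{sec:generic} we find the contractions. Theorem~\ref{thm:cantor} is proved in Subsections~\ref{sec:cantor} and~\ref{sec:minimal}. The last two subsections, on Theorems~\ref{thm:open} and~\ref{thm:linear}, are not needed for it.

\section{First integrals along loops}\label{sec:loops}

In this section $\F$ is an arbitrary foliation of $\PP^2$. Let $L$ be a line with an affine coordinate $z$, and let $B\subset L$ be an open disc centered at $0$ whose closure is transverse to $\F$.

By a \emph{contraction} of $B$ we mean a holomorphic map $h$, defined near $\overline B$, such that $h(\overline B)\subset B$ and $0<|h'|\leq 1/2$ on $\overline B$. It is a \emph{holonomy contraction} if its germ at $0$ is a holonomy germ from $L$ to itself. Given contractions $h_1,\ldots,h_l$ and a sequence $(j_n)$ of indices, put
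\[ H_n=h_{j_1}\circ\cdots\circ h_{j_n}. \]
The compact sets $H_n(\overline B)$ are nested and have diameter at most $2^{-n}\operatorname{diam}B$, so they have exactly one common point. The points obtained in this way form the \emph{limit set} $\Lambda$.

\begin{proposition}\label{prop:main}
Let $h_1,\ldots,h_l$ be holonomy contractions of $B$ without a common fixed point. Then there is an admissible germ from $L$ to an algebraic curve for which every point of $\Lambda$ is a singularity. The curve can be taken rational or, alternatively, smooth.
\end{proposition}

\subsection{Loops and asymptotic values}

A \emph{first integral} is a holomorphic submersion, from an open set of regular points to $\C$, which is locally constant on the leaves. Near $B$ there is a unique first integral $u$ whose restriction to $B$ is $z$. Fix a small flow box around $0$, in which $u$ is the projection onto $B$ along the plaques. Our loops will be based in this flow box.

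We say that a loop \emph{realizes} a contraction $h$ if $u$ can be continued analytically along it, by first integrals with values in $B$, and comes back as $h\circ u$. This is an \emph{open condition} in the uniform topology, the base point being allowed to move. Indeed, the continuation is given by a finite chain of function elements, and the same chain serves for all nearby loops.

\begin{lemma}\label{lem:loop}
Every holonomy contraction $h$ is realized by a loop based at~$0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a leafwise path from $0$ to $h(0)$ whose holonomy is the germ of $h$. Go from $0$ to $h(0)$ within $B$, and return along $\gamma$ reversed. The function $u$ is already defined along the first part. Along the second it continues from one flow box to the next, keeping the value $h(0)\in B$, and arrives at $0$ as a first integral $v$. For $z\in B$ near $0$, the continuation is constant on the lift of $\gamma$ that joins $z$ to $h(z)$, so $v(z)=u(h(z))=h(z)$. Two first integrals that agree on a transversal are equal, hence $v=h\circ u$.
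\end{proof}

\begin{lemma}\label{lem:asymptotic}
Suppose that the contractions $h_1,\ldots,h_l$ are realized by loops $\alpha_1,\ldots,\alpha_l$ with a common base point $q$. Suppose that these loops lie in an algebraic curve $C$, which is smooth and transverse to $\F$ along them. Then
\[ \varphi=(u|_C)^{-1}:(L,u(q))\longrightarrow(C,q) \]
is an admissible germ, and every point of $\Lambda$ is a singularity of $\varphi$.
\end{lemma}

\begin{proof}
The germ $\varphi$ is the holonomy of a path from $u(q)$ to $q$ in a plaque. Let $w\in\Lambda$ correspond to the sequence $(j_n)$, and let $\alpha:[0,\infty)\to C$ be the concatenation of $\alpha_{j_1},\alpha_{j_2},\ldots$, each traversed in unit time.

We claim that $u$ continues along $\alpha$, and becomes $H_n\circ u$ at time $n$. Assume this for some $n$. The continuation of $u$ along $\alpha_{j_{n+1}}$ takes values in $B$, so we may compose it with $H_n$. This continues $H_n\circ u$ along the next loop, and ends with $H_n\circ h_{j_{n+1}}\circ u=H_{n+1}\circ u$, as claimed.

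Let $u_t$ be the germ so obtained at $\alpha(t)$, and put $\tau(t)=u_t(\alpha(t))$. For $n\leq t\leq n+1$ we have $\tau(t)\in H_n(B)$, hence $\tau(t)\to w$ as $t\to\infty$. Since $H_n'$ does not vanish, $u_t$ is a first integral, and by transversality its restriction to $C$ is invertible. The germs $(u_t|_C)^{-1}$ form an analytic continuation of $\varphi$ along $\tau$, whose value at $\tau(t)$ is $\alpha(t)$.

None of the loops is constant, because $h_j\circ u\neq u$, and one of them is traversed infinitely often. Thus $\alpha(t)$ has no limit, and the continuation does not extend to the endpoint $w$ of $\tau$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

It remains to put the loops into an algebraic curve. We use the theorem of Hartogs and Rosenthal~\cite{HR}: \emph{a continuous function on a compact set $Q\subset\C$ of zero area is a uniform limit of rational functions without poles on $Q$.}

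Take loops based at $0$ that realize $h_1,\ldots,h_l$, by Lemma~\ref{lem:loop}, and an affine chart $\C^2$ containing $B$. The line at infinity has real codimension two, so after a small perturbation the loops lie in $\C^2$. Let $Q\subset\C$ be the union of the circles $|t-j|=j$, $1\leq j\leq l$, which meet only at $t=0$. Parametrizing the $j$-th loop by the $j$-th circle, we get a continuous map $Q\to\C^2$. Approximate it by a rational map $R$, so closely that the image of the $j$-th circle still realizes $h_j$.

The map $R$ is not constant, and the closure of its image is an irreducible rational curve $C$. If $C$ were invariant, the continuation of $u$ would be constant along our loops, and $u(R(0))$ would be fixed by every $h_j$. So $C$ is not invariant, and is therefore smooth and transverse to $\F$ outside a finite set. The preimage of this set under $R$ is finite. Deform the circles slightly, together with their common point, so as to avoid it. Their images under $R$ then satisfy the hypotheses of Lemma~\ref{lem:asymptotic}, which proves the proposition with a rational curve.

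To obtain a smooth curve, write $C=\{G=0\}$ with $G$ irreducible, so that $dG\neq0$ along the loops. Let $\widetilde G$ be a polynomial of the same degree, close to $G$. By the implicit function theorem, each point $a$ of the loops can be moved slightly in the complex direction $\overline{\nabla G(a)}$ to a unique point of $\{\widetilde G=0\}$, which depends continuously on $a$. The displaced loops again satisfy the hypotheses of Lemma~\ref{lem:asymptotic}, and a generic $\widetilde G$ defines a smooth projective curve. \qed

\section{Generic foliations}\label{sec:generic}

\subsection{Proof of Theorem~\ref{thm:cantor}}\label{sec:cantor}

As in \cite[Lemma~4.1]{CDFG}, we look for the contractions in a minimal set. Let $X$ be the set of regular points of $\F$. A \emph{minimal set} is a nonempty closed invariant subset of $X$ which contains no smaller one; each of its leaves is dense in it. We call a leafwise loop \emph{attracting} if the derivative of its holonomy at the base point has modulus less than~$1$.

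\begin{lemma}\label{lem:leaf}
Under the hypotheses of Theorem~\ref{thm:cantor}, there is an attracting loop, based at a point $p$, whose leaf meets every transverse disc through $p$ in some point other than $p$.
\end{lemma}

\begin{proof}
By Poincar\'e's linearization theorem \cite[\S5]{IY}, each singular point has coordinates in which $\F$ is given by $x\partial_x+\lambda y\partial_y$, with $\lambda\notin\mathbb R$. Choose small open bidiscs in these coordinates, with disjoint closures, and let $X_0\subset X$ be the compact complement of their union.

A closed invariant subset of $X$ that meets a bidisc contains one of its punctured axes. Indeed, if it contains $(x,y)$ with, say, $x\neq0$, then it contains the leafwise path $s\mapsto(e^{is}x,e^{i\lambda s}y)$ for $s\geq0$ or $s\leq0$, the sign being chosen so that $e^{i\lambda s}\to0$. This path accumulates on the circle of radius $|x|$ in $\{y=0\}$. Note that the holonomy of this circle is $y\mapsto e^{2\pi i\lambda}y$, so one of its orientations is attracting.

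Since the axes reach the boundary of the bidisc, every nonempty closed invariant set meets $X_0$. Zorn's lemma thus provides a minimal set $M$. If $M$ meets a bidisc, we have just found an attracting loop in $M$. Otherwise $M$ is compact, and Lemma~\ref{lem:BLM} below gives one. Let $p$ be its base point.

Suppose that the leaf of $p$ meets some transverse disc only at $p$. Then this leaf, and hence its closure $M$, reduces to one plaque near $p$. The points near which $M$ is a single plaque form an invariant open subset of $M$, which is all of $M$ by minimality. So $M$ is a closed analytic curve in the complement of a finite set. Its closure in $\PP^2$ is analytic by the Remmert--Stein theorem, and algebraic by Chow's theorem (see~\cite{Chirka}). This contradicts the absence of invariant algebraic curves.
\end{proof}

Take a line $L$ transverse to $\F$ at $p$, with $z(p)=0$, and let $f$ be the holonomy of the attracting loop on $L$. Choose $B$ so small that $f$ is injective near $\overline B$ and $\max_{\overline B}|f'|<1$. By Lemma~\ref{lem:leaf} there is a holonomy germ $\psi$ at $0$ with $\psi(0)\in B\setminus\{0\}$. As $n\to\infty$, the maps $f^n$ and their derivatives tend to $0$ uniformly on $\overline B$. Hence, for large $n$,
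\[ h_1=f^n\qquad\text{and}\qquad h_2=\psi\circ f^n \]
are injective holonomy contractions of $B$, and $h_1(\overline B)$ and $h_2(\overline B)$ are at a distance $\delta>0$ from each other. By Proposition~\ref{prop:main}, their limit set $\Lambda$ consists of singularities of an admissible germ of the required kind.

Choose $a>0$ such that $|h_j(z)-h_j(z')|\geq a|z-z'|$ on $\overline B$, for $j=1,2$. Two sequences that agree in exactly their first $k$ terms give points of $\Lambda$ whose distance is between $a^k\delta$ and $2^{-k}\operatorname{diam}B$. So $\Lambda$ is homeomorphic to $\{1,2\}^{\mathbb N}$, and its Hausdorff dimension is at least $\log2/\log(1/a)>0$. \qed

\subsection{Exceptional minimal sets}\label{sec:minimal}

Whether a minimal set can be compact is an open problem~\cite{CLS}; see~\cite{CR} for recent partial results. The lemma that handles this case is due to Bonatti, Langevin and Moussu~\cite{BLM}. The proof below combines two known ideas: the positivity of the normal bundle of $\F$, and a closing argument in the manner of Sacksteder~\cite{Sa}. By a \emph{holonomy map} we mean a map all of whose germs are holonomy germs.

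\begin{lemma}\label{lem:BLM}
A compact minimal set $M\subset X$ contains an attracting loop.
\end{lemma}

\begin{proof}
In homogeneous coordinates $Z\in\C^3$, the foliation is defined by a $1$-form $\omega$ whose coefficients are homogeneous of degree $d+1$, and which does not vanish over $X$. A first integral $v$ satisfies $dv=g\,\omega$, where $g$ is holomorphic, nowhere zero, and homogeneous of degree $-(d+2)$. Thus
\[ \|dv\|=|g(Z)|\,|Z|^{d+2} \]
is a positive function on the domain of $v$ in $\PP^2$. Its logarithm is strictly subharmonic along the leaves, so it has no local maximum on a leaf.

Given a leafwise path $\gamma$ from $a$ to $b$, continue a first integral $v$ along it and put $\mu(\gamma)=\|dv\|(a)/\|dv\|(b)$. This number does not depend on $v$, is multiplicative under concatenation, and varies continuously when $\gamma$ is lifted to nearby leaves. We have just seen that every point of $M$ is the origin of a leafwise path with $\mu<1$. By compactness we can even require $\mu\leq c$, for a fixed $c<1$. Concatenating, we can make $\mu$ as small as we wish.

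Let $B$ and $u$ be as in Section~\ref{sec:loops}, with $B$ centered at a point of $M$, and put $K=M\cap\overline B$. Every leaf of $M$ meets $B$, so by compactness every point of $M$ is joined to $B$ by a leafwise path with $\mu$ less than a fixed constant. Therefore each $z\in K$ is joined to $B$ by leafwise paths $\gamma$ with $\mu(\gamma)$ arbitrarily small. If $h$ is the holonomy of $\gamma$, then $u$ continues along $\gamma$ to $h^{-1}\circ u$, whence
\[ |h'(z)|=\mu(\gamma)\,\frac{\|du\|(h(z))}{\|du\|(z)}. \]
The last quotient is bounded, so we can achieve $|h'(z)|<1/2$. Since $K$ is compact, there is an $\varepsilon>0$ such that each $z\in K$ has a holonomy map $h_z:\overline D(z,\varepsilon)\to B$ with $|h_z'|\leq1/2$. Note that $h_z(z)\in K$.

Start from $z_0\in K$ and put $z_{n+1}=h_{z_n}(z_n)$. Then $h_{z_n}$ maps $\overline D(z_n,\varepsilon)$ into $\overline D(z_{n+1},\varepsilon/2)$. Choose $k<n$ with $|z_n-z_k|<\varepsilon/2$. The holonomy map $f=h_{z_{n-1}}\circ\cdots\circ h_{z_k}$ sends $\overline D(z_k,\varepsilon)$ into itself, with $|f'|\leq1/2$. Its fixed point is the limit of the orbit of $z_k$, so it belongs to $M$, and it is the base point of an attracting loop.
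\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}

Suppose that a closed disc $E\subset B$ and contractions $h_1,\ldots,h_l$ satisfy
\begin{equation}\label{eq:cover}
E\subset h_1(\operatorname{int}E)\cup\cdots\cup h_l(\operatorname{int}E).
\end{equation}
For $w\in E$ we can then solve successively $w=h_{j_1}(w_1)$, $w_1=h_{j_2}(w_2),\ldots$ in $E$, so $E\subset\Lambda$. In particular the $h_j$ have no common fixed point, since $\Lambda$ would be reduced to that point. By Proposition~\ref{prop:main}, it suffices to find holonomy contractions satisfying~\eqref{eq:cover}. We do so by a shortened form of the argument of \cite[Lemma~4.7]{CDFG}.

We need only the following property of the foliations in $\mathcal U_d$, due to Loray and Rebelo \cite[Corollary~4.2]{LR} (see also \cite[\S4.2]{CDFG}). \emph{On some transversal there are a holonomy germ $f$ with $f(0)=0$ and $|f'(0)|<1$, and holomorphic vector fields $X_1,X_2$, independent over $\mathbb R$ at $0$, such that for small real $t$ the maps $\exp(tX_i)$ are uniform limits of holonomy maps on a fixed neighborhood of $0$.} After projecting along the plaques, we may assume that the transversal lies in a line.

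For small real $t_1,t_2$, the local biholomorphisms $G=\exp(t_1X_1)\circ\exp(t_2X_2)$ are also limits of holonomy maps near $0$, and the points $G(0)$ fill a neighborhood of $0$. Take $B$ within this neighborhood, so small that $0<|f'|<1$ on $\overline B$, and let $E\subset B$ be a closed disc centered at $0$. Given $w\in E$, choose $G$ with $G(0)=w$. For large $n$, the map $G\circ f^n$ sends $\overline B$ into $B$, its derivative has modulus strictly between $0$ and $1/2$, and $w$ lies in the image of $\operatorname{int}E$. By Hurwitz's theorem the same is true of $g\circ f^n$, if $g$ is a holonomy map close enough to $G$. The compactness of $E$ now gives~\eqref{eq:cover}. \qed

\subsection{An explicit example}

We prove Theorem~\ref{thm:linear}. Equation~\eqref{eq:linear} is given by a polynomial vector field of degree $d$ with isolated zeros, whose leading part $x^{d-1}(-x\partial_x+d(\beta+1)y\partial_y)$ is not a multiple of the radial field. So the foliation has degree $d$. It has the multivalued first integral
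\[ u=y(1-x^d)^{\beta+1}-I(x),\qquad I(x)=\int_0^x(1-s^d)^\beta\,ds, \]
which restricts to the coordinate $z=y$ on $L=\{x=0\}$. The line $C=\{y=0\}$ is transverse to the foliation in $\C^2$. Continuation along a loop in $C$, based at the origin and avoiding infinity and the roots of $1-x^d$, composes $u$ with an affine map. These maps form a group $\Gamma$, the holonomy group of $L$.

The loop that follows a radius and encircles a root $\zeta$ gives the element of $\Gamma$ with multiplier $\lambda=e^{2\pi i\beta}=ie^{-2\pi}$ and fixed point $-I(\zeta)=-\zeta I(1)$. The number $I(1)$ is $1/d$ times Euler's Beta function at $(1/d,\beta+1)$, which is not zero. These fixed points are thus distinct, and $\Gamma$ contains a translation by some $b\neq0$. By conjugation it contains the translations by $\lambda^nb$, $n\geq0$, which generate a dense subgroup of $\C$.

Consequently, for any closed disc $E\subset\C$, finitely many elements $h_j(z)=\lambda z+a_j$ of $\Gamma$ satisfy~\eqref{eq:cover}. If $B$ is large enough, they are contractions of $B$ realized by loops in $C$. By Lemma~\ref{lem:asymptotic}, every point of $E$ is a singularity of the germ $(u|_C)^{-1}$ at the origin, and this germ does not depend on $E$. The point at infinity of $L$ is a singularity too: if we run forever around a loop that gives the translation by $b$, then $u$ tends to infinity while the path has no limit.

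Finally, fix such $E$, $B$ and $h_j$. Each $h_j$ is a holonomy map near $\overline B$, obtained by lifting a fixed loop of the $x$-plane to the leaves, so it varies continuously with the foliation. For nearby foliations the resulting maps are still contractions and still satisfy~\eqref{eq:cover}. Proposition~\ref{prop:main} applies to them. \qed

\begin{small}
\begin{thebibliography}{99}

\bibitem{AH} {\sc S. Alvarez \& N. Hussenot.} Singularities for analytic continuations of holonomy germs of Riccati foliations. arXiv:1406.0977.

\bibitem{BLM} {\sc C. Bonatti, R. Langevin \& R. Moussu.} Feuilletages de $\mathbf{CP}(n)$: de l'holonomie hyperbolique pour les minimaux exceptionnels. {\em Publ. Math. IH\'ES} {\bf 75} (1992), 123--134.

\bibitem{CDFG} {\sc G. Calsamiglia, B. Deroin, S. Frankel \& A. Guillot.} Singular sets of holonomy maps for algebraic foliations. {\em J. Eur. Math. Soc.} {\bf 15} (2013), 1067--1099. Our numbering and our description of the proofs refer to arXiv:1005.5094 (May 2010).

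\bibitem{CLS} {\sc C. Camacho, A. Lins Neto \& P. Sad.} Minimal sets of foliations on complex projective spaces. {\em Publ. Math. IH\'ES} {\bf 68} (1988), 187--203.

\bibitem{Chirka} {\sc E. M. Chirka.} Complex analytic sets. {\em Kluwer}, Dordrecht, 1989.

\bibitem{CR} {\sc M. Corr\^ea \& F. Reis.} Singularities in leaf closures on complex surfaces. arXiv:2611.12402.

\bibitem{HR} {\sc F. Hartogs \& A. Rosenthal.} \"Uber Folgen analytischer Funktionen. {\em Math. Ann.} {\bf 104} (1931), 606--610.

\bibitem{H} {\sc N. Hussenot.} Analytic continuation of holonomy germs of Riccati foliations along Brownian paths. arXiv:1310.4763.

\bibitem{Il} {\sc Yu. Ilyashenko.} Centennial history of Hilbert's 16th problem. {\em Bull. Amer. Math. Soc.} {\bf 39} (2002), 301--354.

\bibitem{IY} {\sc Yu. Ilyashenko \& S. Yakovenko.} Lectures on analytic differential equations. Grad. Stud. Math. 86, {\em Amer. Math. Soc.}, Providence, 2008.

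\bibitem{Lins} {\sc A. Lins Neto.} Uniformization and the Poincar\'e metric on the leaves of a foliation by curves. {\em Bol. Soc. Brasil. Mat.} {\bf 31} (2000), 351--366.

\bibitem{Loray} {\sc F. Loray.} Sur les th\'eor\`emes I et II de Painlev\'e. {\em Contemp. Math.} {\bf 389} (2005), 165--190.

\bibitem{LR} {\sc F. Loray \& J. Rebelo.} Minimal, rigid foliations by curves on $\mathbb{CP}^n$. {\em J. Eur. Math. Soc.} {\bf 5} (2003), 147--201.

\bibitem{Sa} {\sc R. Sacksteder.} Foliations and pseudogroups. {\em Amer. J. Math.} {\bf 87} (1965), 79--102.

\end{thebibliography}
\end{small}

\end{document}
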